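\documentclass[reqno]{amsart}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{{\bf Example}}

\newcommand{\SLTwoC}{\mathrm{SL}(2,\mathbf{C})}
\newcommand{\SLTwoZ}{\mathrm{SL}(2,\mathbf{Z})}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hh}{\mathfrak{h}_{\tau}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[A short proof of the conditions for McShane's identity]
{A short proof of the necessary and sufficient conditions for McShane's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tan, Wong and Zhang showed that an irreducible representation of the
punctured torus group into $\SLTwoC$ satisfies the generalized McShane
identity exactly when it satisfies the extended Bowditch conditions.
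We give a short, self-contained proof. The identity is obtained from a
finite product formula by dominated convergence, and the dominating
series is summed by a telescoping inequality. Accidental parabolics
need no separate estimate. The same argument gives the type-preserving
case, and the variation for torus bundles with reducible monodromy.
\end{abstract}

\maketitle

\section{{\bf Introduction}}\label{s:intro}

Let $\mathbb T$ be a once punctured torus. McShane \cite{mcshane}
discovered that, for every complete hyperbolic metric of finite area on
$\mathbb T$, the lengths of the simple closed geodesics $\gamma$ satisfy
\begin{equation}\label{eq:mcshane}
\sum_{\gamma}\frac{1}{1+e^{l(\gamma)}}=\frac12 .
\end{equation}
Bowditch \cite{bow96,bow98} proved this on the tree of Markoff triples
and carried it over to a class of type-preserving representations of
$\Gamma=\pi_1(\mathbb T)$ into $\SLTwoC$. Akiyoshi, Miyachi and Sakuma
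\cite{ams} allowed accidental parabolics. Tan, Wong and Zhang treated
other values of the peripheral trace in \cite{twz-gmm}, and in
\cite{twz} they determined exactly when the resulting identity holds.
The purpose of this note is to simplify the proof of that result,
Theorem \ref{thm:B} below.

Write $\hat\Omega$ for the set of free homotopy classes $[g]$ of
unoriented, non-trivial, non-peripheral simple closed curves on
$\mathbb T$. A representation $\rho:\Gamma\to\SLTwoC$ is a
$\tau$-{\bf representation} if $\tr\rho(aba^{-1}b^{-1})=\tau$ for one,
and hence every, generating pair $a,b$. It satisfies the
{\bf extended BQ-conditions} if
\begin{itemize}
\item[(i$'$)] no $[g]\in\hat\Omega$ has $\tr\rho[g]\in(-2,2)$, and
\item[(ii)] the set of $[g]\in\hat\Omega$ with $|\tr\rho[g]|\le2$ is finite.
\end{itemize}

\medskip
\noindent{\bf Conventions of Notation.} Square roots and logarithms take
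their principal values. Throughout,
\[
\mu=\tau+2,\qquad \nu=\cosh^{-1}(-\tau/2),\qquad
c=e^{\nu}-1,\qquad c'=e^{-\nu}-1 .
\]
Any fixed choice of $\cosh^{-1}$ will do.

\begin{defn}\label{def:h}
Put
\[
h(x)=\frac12\bigg(1-\sqrt{1-\frac4{x^2}}\,\bigg),\qquad
\hh(x)=\log\frac{1+c\,h(x)}{1+c'h(x)} .
\]
The first function is defined for $x\ne0$. The second is defined for
$\tau\neq\pm2$ and $x^2\ne\mu$, with $\hh(0)=\log(c/c')$, the value
corresponding to $h=\infty$.
\end{defn}

When we say that a series converges, we mean in particular that all its
terms are defined. The type-preserving case reads as follows.

\begin{thm}[\cite{bow98}, \cite{ams}]\label{thm:A}
For a $(-2)$-representation $\rho$, the series
$\sum_{[g]\in\hat\Omega}h(\tr\rho[g])$ converges absolutely with sum
$1/2$ if and only if $\rho$ satisfies the extended BQ-conditions.
\end{thm}

Our main concern is the following theorem. (Results of \cite{twz} are
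numbered as in its arXiv version.)

\begin{thm}[{\cite[Theorem 1.6]{twz}}]\label{thm:B}
For a $\tau$-representation $\rho$ with $\tau\ne\pm2$, the identity
\begin{equation}\label{eq:main}
\sum_{[g]\in\hat\Omega}\hh\big(\tr\rho[g]\big)=\nu \mod 2\pi i
\end{equation}
holds with absolute convergence if and only if $\rho$ satisfies the
extended BQ-conditions.
\end{thm}

The mapping class group $\SLTwoZ$ of $\mathbb T$ acts on $\hat\Omega$
and on conjugacy classes of representations. Our proof also gives the
variation for reducible monodromy.

\begin{thm}[{\cite[Theorem 1.9]{twz}}]\label{thm:C}
Let $\rho$ be a $\tau$-representation, $\tau\ne2$, whose conjugacy class
is fixed by a parabolic element $H\in\SLTwoZ$. Let $\mathcal O$ be the
set of $\langle H\rangle$-orbits in $\hat\Omega$ other than the curve
fixed by $H$. Put $\mathfrak h=h$ if $\tau=-2$ and $\mathfrak h=\hh$
otherwise. Then
\[
\sum_{[[g]]\in\mathcal O}\mathfrak h\big(\tr\rho[g]\big)=0 \mod 2\pi i
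\]
holds with absolute convergence if and only if {\rm(i$'$)} and
{\rm(ii)} hold with $\mathcal O$ in place of $\hat\Omega$.
\end{thm}

We now compare the proofs. The argument of \cite{twz,twz-gmm} follows
\cite{bow98}. It shows that the curves of small trace form a connected
set, builds a finite attracting subtree, and proves Fibonacci growth of
the logarithms of the traces. It then evaluates the series using a
logarithmic edge weight $\Psi_\mu$ involving square roots, a particular
half of $\hh$ modulo $2\pi i$, and a uniform estimate for the difference
of the two. Fibonacci growth fails beside a trace $\pm2$, so in that
case a second estimate and a second passage to the limit are added
\cite[Proposition 3.9 and Lemma 3.10]{twz}. The later work on complex
representations that we know of takes the same route. In particular Hu,
Tan and Zhang \cite{htz,htz2}, who prove related identities with
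rational edge weights, refer back to \cite{twz} for traces $\pm2$. There
are other proofs of (\ref{eq:mcshane}) itself, for example
\cite{ss,lt,hines}, but they concern hyperbolic structures.

We keep Bowditch's tree, and we use his original weight $\psi=w/xy$ for
every $\tau$. Three observations shorten the proof.
\begin{enumerate}
\item The product of $1+c\psi$ over one generation of edges is given
exactly by formula (\ref{eq:finite}). This replaces $\Psi_\mu$ and the
half of $\hh$.
\item The weight of an edge is $O(|x|^{-2})$, where $x$ is the trace on
the side it shares with its parent. This is read off from
(\ref{eq:rec}). Dominated convergence then replaces the uniform error
estimate, and the speed at which the weights converge no longer matters.
\item The convergence of $\sum|x|^{-2}$ follows from the telescoping
inequality (\ref{eq:tel}). This needs only linear growth of the traces
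around each curve, so it replaces both the Fibonacci bounds and the
extra estimate for parabolics.
\end{enumerate}

\begin{rmk}
Several ingredients are old, and we prove them here to make the note
complete. Lemma \ref{lem:fan} is standard, and Lemma \ref{lem:bad} is a
condensed form of Bowditch's arguments on edge directions and descending
rays; see \cite{bow98,twz-gmm}. The inequality $|z|\ge|xy|/2$ behind
(\ref{eq:tel}) also underlies his Fibonacci bound, and the grouping of
the edges of a generation by their older sides is his as well. The
quantity $1+c\psi$ is the numerator in $\Psi_\mu$, and Lemma
\ref{lem:alg} amounts to \cite[Lemma 3.2]{twz} with the radicals
cleared. An additive use of $\psi$ for general $\tau$, with a correction
at each vertex, appears in \cite[\S3]{htz}.
\end{rmk}

\section{{\bf Generalized Markoff Maps}}\label{s:markoff}

Let $\Sigma$ be the planar trivalent tree dual to the Farey
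tessellation, and let $\Omega$ be the set of its complementary regions.
We write $\vec e=(X,Y;Z\to W)$ for the directed edge whose two
{\it sides} are the regions $X,Y$, and which meets $Z$ at its tail and
$W$ at its head. Its reverse is $-\vec e$. Given
$\phi:\Omega\to\mathbf C$, we write $x=\phi(X)$, $y_n=\phi(Y_n)$, and so
on.

\begin{defn}
A function $\phi:\Omega\to\mathbf C$ is a $\mu$-{\it Markoff map} if
every edge $(X,Y;Z\to W)$ satisfies
\begin{equation}\label{eq:markoff}
z+w=xy,\qquad zw=x^2+y^2-\mu .
\end{equation}
Given the first relation, the second says that $x^2+y^2+z^2-xyz=\mu$.
We say that $\phi$ satisfies the {\it extended BQ-conditions} on
$\Omega'\subset\Omega$ if (i$'$) $x\notin(-2,2)$ for every
$X\in\Omega'$, and (ii) $|x|>2$ for all but finitely many $X\in\Omega'$.
\end{defn}

We use one classical fact (see \cite{bow98}). Slopes identify
$\hat\Omega$ with $\Omega$, equivariantly for $\SLTwoZ$, in such a way
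that the four regions at any edge are $[a],[b],[ab],[ab^{-1}]$ for some
generating pair $a,b$. For a $\tau$-representation $\rho$, the Fricke
trace identities then say that $\phi=\tr\rho$ satisfies
(\ref{eq:markoff}). Theorems \ref{thm:A}--\ref{thm:C} thus become
statements about $\mu$-Markoff maps with $\mu\ne4$, and we prove them in
that form.

\medskip
\noindent{\bf Branches.} The {\it children} of $\vec e=(X,Y;Z\to W)$ are
the other two edges at its tail, directed towards that vertex. One has
sides $X,Z$ and the other has sides $Y,Z$. The {\it pivot} of a child is
the side that it shares with its parent.

Given a directed edge $\vec e_0$, put $\E_0=\{\vec e_0\}$, let
$\E_{n+1}$ be the set of children of the edges in $\E_n$, and put
$\E=\bigcup_n\E_n$. Let $\Omega_n$ be the set of sides of edges in
$\E_n$. Then $\Omega_{n+1}$ consists of $\Omega_n$ and one new region at
the tail of each edge of $\E_n$. Put
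\[
\Omega^{0-}(\vec e_0)=\bigcup_n\Omega_n,\qquad
\Omega^-(\vec e_0)=\Omega^{0-}(\vec e_0)\setminus\Omega_0 ,
\]
so that $\Omega=\Omega^-(\vec e_0)\sqcup\Omega_0\sqcup\Omega^-(-\vec e_0)$.

The edges of $\E$ on the boundary of $X\in\Omega^{0-}(\vec e_0)$ form
one infinite line of descendants if $X\in\Omega_0$, and two otherwise.
We call these the {\it rays of $X$}. If $X\in\Omega_n$, then each ray of
$X$ contains exactly one edge of $\E_{n+1}$, and that edge has pivot
$X$. Every edge of $\E_{n+1}$ arises exactly once in this way.

\medskip
\noindent{\bf Weights.} For $\vec e=(X,Y;Z\to W)$ with $xy\neq0$, put
$\psi(\vec e)=w/xy$, so that $1-\psi(\vec e)=z/xy$. If also $z\ne0$, the
child $\vec e\,'$ with pivot $X$ has weight
\begin{equation}\label{eq:rec}
\psi(\vec e\,')=\frac{y}{xz}=\frac{1}{x^2\,\big(1-\psi(\vec e)\big)} .
\end{equation}

\section{{\bf Proofs of Theorems}}\label{s:proofs}

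In this section $\phi$ is a $\mu$-Markoff map with $\mu\ne4$. We look
first at a single region, then sum the series over a branch, and finally
put branches together.

For $x\notin(-2,2)$, write $x=\lambda+\lambda^{-1}$ with
$|\lambda|\ge1$. Then $|\lambda|>1$ unless $x=\pm2$. The number
$1-2/(\lambda x)=(\lambda^2-1)/(\lambda^2+1)$ has square $1-4/x^2$, and
it either vanishes or has positive real part. Hence
\begin{equation}\label{eq:hlambda}
h(x)=1/(\lambda x).
\end{equation}

\begin{lem}\label{lem:fan}
Let $X$ be a region with $x\notin(-2,2)$, and let $Y_n$,
$n\in\mathbf Z$, be its neighbors in order.
\begin{itemize}
\item[(a)] If $|y_n|>2$ for all $n\ge n_0$, then
$\sum_{n\ge n_0}|y_n|^{-2}<\infty$, and $y_{n+1}/y_n\to\lambda$ as
$n\to+\infty$.
\item[(b)] If $|y_n|>2$ for all but finitely many $n\in\mathbf Z$, then
$x^2\ne\mu$.
\end{itemize}
\end{lem}

\begin{proof}
By (\ref{eq:markoff}),
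\[
y_{n+1}+y_{n-1}=xy_n,\qquad
(y_1-\lambda y_0)(y_1-\lambda^{-1}y_0)=\mu-x^2 .
\]
If $x=\pm2$, then $y_n=\lambda^n(An+B)$ with $A^2=\mu-4\ne0$, and both
claims follow. Otherwise $y_n=A\lambda^n+B\lambda^{-n}$ with
$|\lambda|>1$. The hypothesis of (a) forces $A\ne0$, which gives (a).
That of (b) forces $AB\ne0$, so
$x^2-\mu=AB(\lambda-\lambda^{-1})^2\ne0$.
\end{proof}

Until the end of the proof of Proposition \ref{prop:branch}, {\it we fix
$\vec e_0$ and assume that $\phi$ satisfies the extended BQ-conditions
on $\Omega^{0-}(\vec e_0)$.} In particular $\phi$ has no zero there, and
Lemma \ref{lem:fan}(a) applies along every ray of every region of this
set.

Call an edge $(X,Y;Z\to W)\in\E$ {\it good} if $|z|\ge|w|$, and
{\it bad} otherwise. Since $z+w=xy$, a good edge satisfies
\begin{equation}\label{eq:good}
|z|\ge|xy|/2 .
\end{equation}

\begin{lem}\label{lem:bad}
There are only finitely many bad edges.
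\end{lem}

\begin{proof}
Let $(X,Y;Z\to W)$ be good. If $|x|\ge2$, its child $(X,Z;Y'\to Y)$ is
good, because $|y'|\ge|xz|-|y|\ge|y|$ by (\ref{eq:good}). Only finitely
many pivots $X$ have $|x|<2$. Each of them has $|\lambda|>1$, so its
rays contain only finitely many bad edges by Lemma \ref{lem:fan}(a).
Thus all but finitely many bad edges have a bad parent.

Suppose there are infinitely many bad edges. By K\"onig's lemma there is
then an infinite path of bad edges $\vec f_k=(X_k,Y_k;Z_k\to W_k)$, each
a child of the preceding one. Name the sides so that $X_k$ is the pivot
of $\vec f_{k+1}$.

Color the regions with three colors so that all three occur at each
vertex. As we move out along the path, crossing $\vec f_k$ replaces
$W_k$ by the region $Z_k$ of the same color, and $|z_k|<|w_k|$. So the
three values of $|\phi|$ at the current vertex, indexed by color, are
non-increasing and have limits $r_1,r_2,r_3$. In particular they are
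bounded, so by Lemma \ref{lem:fan}(a) the path does not eventually
follow the boundary of one region. Each color is therefore replaced
infinitely often. Condition (ii) now gives $r_i\ge2$, and
$x_ky_k=z_k+w_k$ gives
\[
r_2r_3\le2r_1,\qquad r_3r_1\le2r_2,\qquad r_1r_2\le2r_3 .
\]
Multiplying, we get $r_1r_2r_3\le8$. Hence $r_1=r_2=r_3=2$.

It follows that $|\psi(\vec f_k)|$ and $|1-\psi(\vec f_k)|$ both tend to
$1/2$, which forces $\psi(\vec f_k)\to1/2$. Therefore $z_k-w_k\to0$, and
$x_k^2\to4$ by (\ref{eq:rec}). But then (\ref{eq:markoff}) gives
\[
4(\mu-4)=(z_k-w_k)^2-(x_k^2-4)(y_k^2-4)\longrightarrow0 ,
\]
contradicting $\mu\ne4$.
\end{proof}

\begin{lem}\label{lem:sum}
The series $\sum_{X\in\Omega^{0-}(\vec e_0)}|x|^{-2}$ converges.
\end{lem}

\begin{proof}
All regions in this proof belong to $\Omega^{0-}(\vec e_0)$. Choose $N$
so that $\Omega_N$ contains every region with $|\phi|\le2$ and both
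sides of every bad edge. For $X\notin\Omega_N$ put
\[
u_X=\frac{4}{|x|^2-4}>|x|^{-2}.
\]
Let $\mathcal A$ be the set of regions outside $\Omega_N$ that share an
edge of $\E$ with a member of $\Omega_N$. They lie along finitely many
rays, so $S=\sum_{X\in\mathcal A}u_X$ is finite by Lemma
\ref{lem:fan}(a).

Call an edge $(X,Y;Z\to W)\in\E$ {\it remote} if $X,Y\notin\Omega_N$.
The children of a remote edge are remote, and every region outside
$\Omega_N\cup\mathcal A$ lies at the tail of a remote edge. A remote
edge is good, and (\ref{eq:good}) can be written as
$1+u_Z^{-1}\ge(1+u_X^{-1})(1+u_Y^{-1})$, that is,
\begin{equation}\label{eq:tel}
u_Z\le u_Xu_Y-u_Xu_Z-u_Yu_Z .
\end{equation}
The three products on the right belong to the edge and to its two
children. So when (\ref{eq:tel}) is summed over the remote edges of
$\E_0\cup\dots\cup\E_n$, the right side telescopes. The result is at
most $\sum u_Xu_Y$, taken over the remote edges $(X,Y;Z\to W)$ whose
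parent is not remote. For such an edge $W\in\Omega_N$, and so
$X,Y\in\mathcal A$. Since an edge is determined by its sides, this last
sum is at most $S^2$. Letting $n\to\infty$ gives
$\sum_{X\notin\Omega_N}u_X\le S+S^2$.
\end{proof}

We turn to the algebra. From $2\cosh\nu=2-\mu$ we get $c+c'=-\mu$ and
$cc'=\mu$, hence $c^2=-\mu(1+c)$. Since $h(x)(1-h(x))=x^{-2}$, we have
$(1+ch(x))(1+c'h(x))=1-\mu/x^2$. Thus, for $\mu\ne0$ and $x^2\ne0,\mu$,
\begin{equation}\label{eq:exph}
\big(1+c\,h(x)\big)^2=\Big(1-\frac{\mu}{x^2}\Big)\,e^{\hh(x)} .
\end{equation}

\begin{lem}\label{lem:alg}
Any complex numbers $x,y,z,w$ satisfying {\rm(\ref{eq:markoff})} also satisfy
\begin{align}
(yz+cx)(xz+cy)&=(z^2-\mu)(xy+cw),\label{eq:split}\\
(xy+cz)(xy+cw)&=e^{\nu}(x^2-\mu)(y^2-\mu).\label{eq:flip}
\end{align}
\end{lem}

\begin{proof}
The left side of (\ref{eq:split}) equals
\[
xyz^2+cz(zw+\mu)-\mu(1+c)xy=z^2(xy+cw)-\mu\big(xy+c(xy-z)\big),
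\]
and $xy-z=w$. The left side of (\ref{eq:flip}) equals
\[
(1+c)x^2y^2+c^2zw=(1+c)\big(x^2y^2-\mu(x^2+y^2-\mu)\big).\qedhere
\]
\end{proof}

We use dominated convergence in the following form. Suppose that
$a_{n,i}\to a_i$ for each $i$, and that $|a_{n,i}|\le M_i$ with
$\sum_iM_i<\infty$. Then $\sum_i|a_{n,i}-a_i|\to0$. Consequently
$\prod_i(1+a_{n,i})\to\prod_i(1+a_i)$, because the two products differ
by at most $\exp(\sum_iM_i)\sum_i|a_{n,i}-a_i|$.

\begin{prop}\label{prop:branch}
Suppose that $\phi$ satisfies the extended BQ-conditions on
$\Omega^{0-}(\vec e_0)$, and let $X_0,Y_0$ be the sides of $\vec e_0$.
If $\mu\ne0$, then
\begin{equation}\label{eq:branch}
\big(1+c\,h(x_0)\big)\big(1+c\,h(y_0)\big)
\exp\sum_{Z\in\Omega^-(\vec e_0)}\hh(z)=1+c\,\psi(\vec e_0).
\end{equation}
If $\mu=0$, then
\begin{equation}\label{eq:branch0}
h(x_0)+h(y_0)+2\sum_{Z\in\Omega^-(\vec e_0)}h(z)=\psi(\vec e_0).
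\end{equation}
In both cases the series converges absolutely.
\end{prop}

\begin{proof}
All neighbors of a region $Z\in\Omega^-(\vec e_0)$ lie in
$\Omega^{0-}(\vec e_0)$, so $z^2\ne\mu$ by Lemma \ref{lem:fan}(b). Hence
the terms are defined. Since $h(z)$ and $\hh(z)$ are $O(|z|^{-2})$ as
$z\to\infty$, Lemma \ref{lem:sum} gives absolute convergence.

Let $\mu\ne0$. Dividing (\ref{eq:split}) by $xyz^2$, we see that the
children $\vec e\,',\vec e\,''$ of $\vec e=(X,Y;Z\to W)\in\E$ satisfy
\[
\big(1+c\,\psi(\vec e\,')\big)\big(1+c\,\psi(\vec e\,'')\big)
=\big(1+c\,\psi(\vec e)\big)\Big(1-\frac{\mu}{z^2}\Big).
\]
By induction,
\begin{equation}\label{eq:finite}
\prod_{\vec e\in\E_{n+1}}\big(1+c\,\psi(\vec e)\big)
=\big(1+c\,\psi(\vec e_0)\big)
\prod_{Z\in\Omega_{n+1}\setminus\Omega_0}\Big(1-\frac{\mu}{z^2}\Big).
\end{equation}

We regard the left side as a product over the rays of all the regions
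$X\in\Omega^{0-}(\vec e_0)$. If $X\in\Omega_n$, a ray of $X$ contributes
the factor of its edge $\vec e\in\E_{n+1}$, whose pivot is $X$. If
$X\notin\Omega_n$, it contributes $1$. Along a fixed ray of $X$ the
weights have the form $y_{k-1}/(xy_k)$, so by Lemma \ref{lem:fan}(a) and
(\ref{eq:hlambda}),
\[
\psi(\vec e)\to h(x)\qquad(n\to\infty).
\]
Moreover, $1-\psi$ has no zero on $\E$, and $|1-\psi|\ge1/2$ on good
edges by (\ref{eq:good}). Hence $C=\sup_{\E}|1-\psi|^{-1}$ is finite by
Lemma \ref{lem:bad}, and (\ref{eq:rec}) gives
\[
|\psi(\vec e)|\le C\,|x|^{-2}\qquad
\text{for every $\vec e\in\E\setminus\E_0$ with pivot $X$.}
\]
Each region has at most two rays, so these bounds are summable by Lemma
\ref{lem:sum}. Dominated convergence turns (\ref{eq:finite}) into
\begin{multline*}
\big(1+c\,h(x_0)\big)\big(1+c\,h(y_0)\big)
\prod_{Z\in\Omega^-(\vec e_0)}\big(1+c\,h(z)\big)^2\\
=\big(1+c\,\psi(\vec e_0)\big)
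\prod_{Z\in\Omega^-(\vec e_0)}\Big(1-\frac{\mu}{z^2}\Big).
\end{multline*}
The last product converges absolutely and has no zero factor, so it is
non-zero. Dividing by it and using (\ref{eq:exph}) gives
(\ref{eq:branch}).

If $\mu=0$, then
$\psi(\vec e\,')+\psi(\vec e\,'')=(x^2+y^2)/xyz=\psi(\vec e)$. Hence
$\sum_{\vec e\in\E_{n+1}}\psi(\vec e)=\psi(\vec e_0)$, and the same
limits and bounds give (\ref{eq:branch0}).
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{thm:A} and \ref{thm:B}}]
Assume the extended BQ-conditions. By Lemma \ref{lem:fan}(b), $\phi^2$
never takes the value $\mu$. Apply Proposition \ref{prop:branch} to any
edge $\vec e=(X,Y;Z\to W)$ and to $-\vec e$. This gives absolute
convergence. If $\mu\ne0$, multiply the two instances of
(\ref{eq:branch}). By (\ref{eq:exph}) on the left and (\ref{eq:flip}) on
the right, the result is
\[
\Big(1-\frac{\mu}{x^2}\Big)\Big(1-\frac{\mu}{y^2}\Big)
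\exp\sum_{U\in\Omega}\hh(\phi(U))
=\Big(1-\frac{\mu}{x^2}\Big)\Big(1-\frac{\mu}{y^2}\Big)\,e^{\nu},
\]
which is (\ref{eq:main}). If $\mu=0$, add the two instances of
(\ref{eq:branch0}) and use $\psi(\vec e)+\psi(-\vec e)=1$.

Conversely, suppose that the series converges absolutely, so that its
terms tend to $0$. When $\mu\ne0$, we have $c\ne c'$, and $e^{\hh}$ is
the image of $h$ under a M\"obius transformation taking $0$ to $1$. So
in either case $h(x)\to0$ as $X$ leaves finite subsets of $\Omega$.
Since $h(x)(1-h(x))=x^{-2}$, it follows that $\phi$ is unbounded on
every infinite set of regions. This gives (ii). It also gives (i$'$):
if $x=2\cos\theta$ with $0<\theta<\pi$, the neighbors of $X$ have the
bounded values $y_n=Ae^{in\theta}+Be^{-in\theta}$.
\end{proof}

This completes the proof of the main theorem. For the variation, we
combine the branches in a different way. The case in which the fixed
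curve has trace $\pm\sqrt\mu$, treated separately in
\cite[Lemma 3.13]{twz}, is covered by the same calculation as the rest.

\begin{proof}[{\bf Proof of Theorem \ref{thm:C}}]
Let $V$ be the region fixed by $H$, and let $Y_j$, $j\in\mathbf Z$, be
its neighbors in order. Then $H^{\pm1}$ shifts the index by some
$p\ge1$, and $y_{j+p}=y_j$. Let $\vec\varepsilon_j$ be the edge with
sides $Y_{j-1},Y_j$, directed towards $V$. The regions $Y_j$ and the
members of $\Omega^-(\vec\varepsilon_j)$, for $1\le j\le p$, represent
each orbit in $\mathcal O$ exactly once. The neighbors of any $X\ne V$
meet infinitely many orbits, so necessity follows as in the preceding
proof.

Now assume (i$'$) and (ii) on $\mathcal O$. Proposition
\ref{prop:branch} applies to each $\vec\varepsilon_j$, and
$y_j^2\ne\mu$ by Lemma \ref{lem:fan}(b). So the series converges
absolutely, say to $\sigma$.

Let $\mu\ne0$, and put $b_j=vy_j+cy_{j-1}=y_{j+1}+e^{\nu}y_{j-1}$. Since
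$e^{2\nu}\ne1$ and $y_1\ne0$, the numbers $y_1+e^\nu y_{-1}$ and
$y_{-1}+e^\nu y_1$ do not both vanish. Reversing the numbering if
necessary, we may assume $b_0\ne0$. Applied to
$(V,Y_{j-1};Y_j\to Y_{j-2})$, identity (\ref{eq:split}) reads
\[
(y_{j-1}y_j+cv)\,b_j=(y_j^2-\mu)\,b_{j-1},
\]
so $b_1,\dots,b_p$ are non-zero too. Multiplying (\ref{eq:branch}) over
$\vec\varepsilon_1,\dots,\vec\varepsilon_p$, and using (\ref{eq:exph})
and periodicity, we get
\[
e^{\sigma}=\prod_{j=1}^p\frac{1+c\,\psi(\vec\varepsilon_j)}{1-\mu/y_j^2}
=\prod_{j=1}^p\frac{y_{j-1}y_j+cv}{y_j^2-\mu}
=\prod_{j=1}^p\frac{b_{j-1}}{b_j}=1 .
\]
If $\mu=0$, then (\ref{eq:branch0}) gives
$2\sigma=\sum_{j=1}^p v/(y_{j-1}y_j)$, which is zero when $v=0$. When
$v\ne0$, the relation $v^2=y_{j+1}y_{j-1}-y_j^2$ gives
$2v\sigma=\sum_{j=1}^p(y_{j+1}/y_j-y_j/y_{j-1})=0$.
\end{proof}

\section{{\bf Examples}}\label{s:examples}

The first example has accidental parabolics. The second shows why the
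proof must use $\mu\ne4$.

\begin{example}
The thrice-punctured sphere gives the map with values $(-2,-2,-2)$ at a
vertex, considered in \cite[\S4]{twz}. Here $\mu=20$, and we take
$e^\nu=-9-4\sqrt5$. Let $\vec e_0$ point towards that vertex. Its tail
region has value $6$. The first step in the proof of Lemma
\ref{lem:bad} shows inductively that every edge of $\E$ is good and that
$|\phi|\ge6$ on $\Omega^-(\vec e_0)$.

Along the ray of either side of $\vec e_0$ the values are
$-2,6,-10,14,\dots$, so Fibonacci growth fails. The weights on this ray
are $(2k-1)/(4k+2)$, $k\ge0$. They approach $h(-2)=1/2$ only at the rate
$1/k$, which is no obstacle to dominated convergence. Since
$\psi(\vec e_0)=-1/2$, Proposition \ref{prop:branch} gives
\[
\exp\sum_{Z\in\Omega^-(\vec e_0)}\mathfrak h_{18}(z)
=\frac{1-c/2}{(1+c/2)^2}=\frac{7-3\sqrt5}{2}.
\]
\end{example}

\begin{example}
Give the region of slope $p/q$, in lowest terms, the value
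$2\cosh(p-q\sqrt2)$. This is a $4$-Markoff map, and it comes from a
diagonal representation. All its values exceed $2$, so it satisfies the
extended BQ-conditions. However, the values accumulate at $2$, so
$\sum|x|^{-2}$ diverges. Thus the appeal to $\mu\ne4$ at the end of the
proof of Lemma \ref{lem:bad} cannot be avoided, even when there are no
traces $\pm2$.
\end{example}

\end{document}
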